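\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}^G}
\newcommand{\V}{\widetilde{V}}

\begin{document}

\title[Cusped Kleinian groups]{Canonical cells in the cores of cusped Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Epstein--Penner decomposition of the open convex core of a geometrically finite Kleinian group with cusps is locally finite: this happens exactly when every non-closed pleating leaf can be reached from a cusp without crossing a closed one. This answers a question raised by Gu\'eritaud. Quasifuchsian counterexamples exist on all punctured surfaces except the once-punctured torus and the spheres with at most seven punctures. On the positive side, we obtain geometric ideal triangulations of open convex cores in every genus, and of all noncompact geometrically finite hyperbolic $3$-manifolds.
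\end{abstract}

\maketitle

\section{Introduction}

The convex hull construction of Epstein and Penner \cite{EP} cuts a cusped hyperbolic $3$-manifold of finite volume into finitely many ideal polyhedra. In infinite volume it still decomposes the interior of the convex core \cite{AS}, but the cells may now have vertices at arbitrary limit points, and nothing obviously prevents them from accumulating. For quasifuchsian punctured-torus groups, Gu\'eritaud \cite{Gu} found all the cells. He also pointed out that, for general groups, even local finiteness of the decomposition was open. In this paper we settle the question for all geometrically finite groups. The answer can be read from the support of the pleating lamination.

\subsection{Objects of study}
Let $\Gamma\subset\mathrm{Isom}^+(\HH)$ be discrete, torsion-free and finitely generated, and let $M=\HH/\Gamma$. Except in Theorem \ref{whole}, we assume that $M$ has a cusp and that the limit set $\Lambda$ does not lie in a circle. Let $\CH\subset\HH$ be the convex hull of $\Lambda$, let $\V$ be its interior, and call $V=\V/\Gamma$ the \emph{open convex core}.

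Choose disjoint horoball neighborhoods of all the cusps. Their lifts correspond to a set $\B$ of isotropic vectors in Minkowski space. The faces of the closed convex hull of $\B$ project to a decomposition $\D$ of $V$ (see Section \ref{setup}). It is \emph{locally finite} if each compact subset of $\V$ meets only finitely many lifted cells.

The boundary $\partial\CH/\Gamma$ of the core is a hyperbolic surface of finite area, pleated along a measured lamination $\lambda$.

\begin{definition}
A \emph{region} is a component of the complement, in $\partial\CH/\Gamma$, of the closed leaves of $\lambda$. A region is \emph{hidden} if it contains no cusp of that surface, and \emph{flat} if it contains no leaf of $\lambda$.
\end{definition}

\begin{theorem}\label{main}
Suppose $\Gamma$ is geometrically finite.
\begin{enumerate}
\item The decomposition $\D$ is locally finite if and only if every hidden region is flat.
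\item In that case, each lifted $3$-cell is the closed convex hull either of finitely many parabolic points, or of finitely many orbits of parabolic points under the stabilizer of a lifted closed leaf or hidden region.
\item If all leaves of $\lambda$ are closed, then $\D$ has finitely many $3$-cells.
\end{enumerate}
\end{theorem}

In particular, local finiteness depends neither on the sizes of the cusp neighborhoods nor on the transverse measure of $\lambda$.

\begin{corollary}\label{surfaces}
Let $S$ be an orientable hyperbolic surface of genus $g$ with $n\geq1$ punctures. Then $\D$ is locally finite for all quasifuchsian, non-Fuchsian groups of type $S$ if and only if either $(g,n)=(1,1)$, or $g=0$ and $n\leq7$.
\end{corollary}

\subsection{Geometric triangulations}
A \emph{geometric ideal triangulation} of $V$ is a $\Gamma$-invariant family of non-flat ideal tetrahedra of $\CH$ which meet face to face, cover $\V$, and are locally finite in $\V$. For $M$ the definition is the same, with $\HH$ in place of $\CH$ and $\V$.

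\begin{theorem}\label{core}
If $\Gamma$ is geometrically finite and no region is hidden, then $\D$ can be subdivided into a geometric ideal triangulation of $V$. Each vertex is a parabolic point or an endpoint of a lifted closed leaf of $\lambda$.
\end{theorem}

For example, in any genus, if the pleatings of a quasifuchsian punctured-surface group have no closed leaf, then $V$ is triangulated by ideal tetrahedra with vertices at the cusps. If vertices are also allowed in the domain of discontinuity, no condition on $\lambda$ is needed, and $M$ need not have cusps.

\begin{theorem}\label{whole}
Every orientable, non-elementary, noncompact, geometrically finite hyperbolic $3$-manifold has a geometric ideal triangulation.
\end{theorem}

Geometrically infinite ends are discussed in Theorem \ref{ends}. It covers, among others, all doubly degenerate punctured-surface groups of bounded geometry.

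\subsection{Context}
The decomposition $\D$ in infinite volume is due to Akiyoshi and Sakuma \cite{AS}, and Lemma \ref{cells} below is essentially theirs. Its combinatorics for punctured-torus groups were conjectured in \cite{ASWY} and established in \cite{Ak} and \cite{Gu}. The cells around closed leaves in Theorem \ref{main} generalize the solid tori found in \cite{Gu}. The punctured torus has no room for a hidden region, which is why the obstruction was not visible there.

In finite volume, Theorem \ref{whole} is a recent result of Ge \cite{Ge}. We use his subdivision theorem to pass from polyhedra to tetrahedra, so our task is to produce the polyhedra. The use of the convex hull construction with vertices in the domain of discontinuity goes back to Schlenker \cite{Sc}. Proposition \ref{classify} concerns planes asymptotic to the core from outside, a subject studied for its own sake by Torkaman and Zhang \cite{TZ}.

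Three things are not achieved here. Unlike \cite{Gu}, we give no rule that produces the list of cells from $\lambda$. We do not decide whether $V$ can be triangulated when a region is hidden. Finally, our treatment of infinite ends is partial.

\section{Strategy}

\subsection{Setup}\label{setup}
Let $\langle\,,\rangle$ be the Minkowski product, of signature $(+,+,+,-)$, and write $x\cdot y=-\langle x,y\rangle$. Then $\HH$ is the future sheet of $\{x\cdot x=1\}$, and $x\cdot y=\cosh d(x,y)$ on $\HH$. A future timelike vector is identified with its multiple in $\HH$ when convenient. We also fix an auxiliary Euclidean norm $\|\cdot\|$.

A future isotropic vector $b$ defines the horoball $\{x\cdot b\leq1\}$, and $\log(x\cdot b)$ is the signed distance from $x$ to it. The set $\B$ is closed, discrete and $\Gamma$-invariant, and its directions accumulate exactly on $\Lambda$. Let $L$ be the set of future isotropic vectors over $\Lambda$, and $R$ the closed convex cone they generate, so that $\CH=R\cap\HH$. Define
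$$R^*=\{w\mid w\cdot\xi\geq0\ \text{ for all }\xi\in L\},\qquad m(w)=\inf_{b\in\B}w\cdot b,\qquad W=\{w\mid m(w)\geq1\}.$$
The function $m$ is $\Gamma$-invariant and upper semicontinuous. On $\HH$, its logarithm is the signed distance to the cusp neighborhoods. Every $\xi\in L$ is a limit of vectors $\varepsilon_nb_n$ with $b_n\in\B$ and $\varepsilon_n\to0^+$. Hence $W$ is a nonempty closed convex subset of $R^*$.

For $w\in W$, put
$$\B_w=\{b\in\B\mid w\cdot b=1\},\qquad L_w=\{\xi\in L\mid w\cdot\xi=0\},$$
and let $P_w$ be the intersection of $\HH$ with the convex cone generated by $\B_w\cup L_w$. The lifted cells of $\D$ are the sets $P_w\cap\V$. We call $w$ a \emph{minimizer} at $x\in\CH$ if $w\cdot x\leq w'\cdot x$ for all $w'\in W$.

\begin{lemma}\label{cells}
\begin{enumerate}
\item Every $x\in\V$ has a minimizer. The minimizers at the points of a compact subset of $\V$ form a compact set.
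\item If $x\in P_w$, then $w$ is a minimizer at $x$. The converse holds for $x\in\V$.
\item If $x$ is a positive combination of some elements of $\B_w\cup L_w$, and $w'$ is a minimizer at $x$, then these elements lie in $\B_{w'}\cup L_{w'}$. In particular, the $P_w$ meet along common faces.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x$ in a compact subset of $\V$, there is $c>0$ with $w\cdot x\geq c\|w\|$ on $R^*$. This gives (1). If $x=\sum t_ib_i+\sum\xi_j$ with $t_i>0$, $b_i\in\B_w$ and $\xi_j\in L_w$, then $w'\cdot x\geq\sum t_i=w\cdot x$ for all $w'\in W$. This gives the first half of (2), and the equality case gives (3).

For the converse, we first check that $C=\mathrm{conv}(\B)+R$ is closed. A point of $C$ has the form $\sum_{i=0}^4t_ib_i+r$. Along a convergent sequence all six terms are bounded, because they lie in the future cone. After extraction, either $b_i$ is constant, or $t_i\to0$ and $t_ib_i$ converges in $R$. So $C$ is closed. (It is the closed convex hull of $\B$.)

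Now let $w$ be a minimizer at $x\in\V$, and put $y=x/(w\cdot x)$. If $y\notin C$, there are $u$ and $c$ with $u\cdot y<c\leq\inf u\cdot C$. Then $u\in R^*$, so $c>0$ and $u/c\in W$, contradicting minimality. Thus $y\in C$, and $w\cdot y=1$ forces $x\in P_w$.
\end{proof}

The two halves of Theorem \ref{main}(1) rest on the following two tests.

\begin{lemma}\label{tests}
\begin{enumerate}
\item Suppose each minimizer $w$ at a point of $\V$ satisfies $P_{w'}\subset P_w$ for all $w'\in W$ close to $w$. Then $\D$ is locally finite.
\item Suppose $\D$ is locally finite and $x\in\V$ has a unique minimizer $w$. Then $x$ is an interior point of $P_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{cells}(1), a closed ball $K\subset\V$ is covered by finitely many cells $P_{w_i}$. If $w$ is a minimizer at an interior point $x$ of $K$, then $w\cdot y\geq\min_iw_i\cdot y$ for all vectors $y$ near $x$, with equality at $x$. So $w$ is a convex combination of the $w_i$. The sets $\B_w$ and $L_w$ depend only on which coefficients are nonzero, which leaves finitely many possibilities.

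(2) Near $x$ there are finitely many cells. They are closed in $\V$, and only $P_w$ contains $x$.
\end{proof}

A ray from $x\in\CH$ to a limit point can be written $r(t)=e^{-t}x+(\sinh t)\,\xi$ with $\xi\in L$, so $m(r(t))\geq m(\xi)\sinh t$. If $\Gamma$ is geometrically finite, then $m$ is bounded on $\CH$, and therefore
\begin{equation}\label{nonull}
W\cap L=\emptyset .
\end{equation}

\subsection{Plan of the paper}
Trouble can only come from vectors $w\in W$ that vanish somewhere on $L$. By (\ref{nonull}) these are spacelike, and they define planes that avoid $\V$, touch $\Lambda$, and do not go deep into the cusps. In Section \ref{planes} we study support planes with this last property. In Section \ref{minimizers} we list all minimizers when the hidden regions are flat, and apply the first test. In Section \ref{hidden} we show that a hidden region which is not flat carries a cell violating the second test. Section \ref{triangulations} proves Theorem \ref{core}. Section \ref{general} deals with infinite ends and with Theorem \ref{whole}.

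\section{Support planes}\label{planes}

\subsection{The pleated boundary}
We use the following standard facts, valid for all finitely generated $\Gamma$ by the Ahlfors finiteness theorem (see \cite{Th,EM}). A \emph{face} is the closure of a component of the complement of the lifted lamination in $\partial\CH$. We use the words ``leaf'', ``closed leaf'' and ``region'' for lifts as well.
\begin{itemize}
\item The support of $\lambda$ is compact. It is a finite disjoint union of isolated closed leaves and of minimal laminations without closed leaves.
\item Each cusp of $\partial\CH/\Gamma$ lifts into a face and converges to a parabolic point. Hence $\partial\CH\cap\{m\geq\varepsilon\}$ is compact modulo $\Gamma$ for $\varepsilon>0$.
\item A support plane meets $\CH$ in a leaf or a face, called its \emph{contact set}. Away from the closed leaves, the support plane at a point is unique.
\item Along a closed leaf, two faces meet at an exterior angle $\theta\in(0,\pi)$. The stabilizer of the leaf is generated by a translation without rotation.
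\end{itemize}
Fix $\delta>0$ so small that the closed $\delta$-neighborhoods of the closed leaves are disjoint, and each meets $\partial\CH$ in two strips of width $\delta$ lying in the adjacent faces.

A \emph{normal} at $y\in\partial\CH$ is a vector $\nu\in R^*$ with $\langle\nu,\nu\rangle=1$ and $\nu\cdot y=0$. It is the outward unit normal of a support plane. For $b\in\B$ we have
\begin{equation}\label{foot}
\nu\cdot b=\inf\{x\cdot b\mid x\in\HH,\ \nu\cdot x=0\}=\inf\{x\cdot b\mid x\in\HH,\ \nu\cdot x\leq0\}.
\end{equation}
This is clear if $\nu\cdot b=0$. If $a=\nu\cdot b>0$, then $f=\nu+b/a$ is a point of the support plane, and $x\cdot b=a(x\cdot f-x\cdot\nu)$. So both infima equal $a$ and are reached only at $f$, which we call the \emph{foot} of $b$.

Given a leaf $l$, let $p$ be the orthogonal projection to the Euclidean plane $l^\perp$. If $l$ is closed, then $p(R)$ is a sector of angle $\pi-\theta$, and
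$$|p(x)|=\sinh d(x,l)\quad(x\in\HH),\qquad |p(b)|=\min_{x\in l}x\cdot b\quad(b\in\B).$$

\begin{observation}\label{finite}
Suppose a subgroup $G\subset\Gamma$ acts cocompactly on $Y\subset\HH$. Since $\B$ is closed and discrete, the $b\in\B$ such that $y\cdot b\leq c$ for some $y\in Y$ form finitely many $G$-orbits.
\end{observation}

\subsection{Regions that contain a cusp}

\begin{lemma}\label{visible}
If $\nu$ is the normal at a point of a region which is not hidden, then $m(\nu)=0$.
\end{lemma}

\begin{proof}
Let $l,l'$ be non-closed leaves over the same minimal lamination, with normals $\nu,\nu'$. Some translates of $l$ converge to $l'$, and their normals converge to $\nu'$ by uniqueness. Semicontinuity gives $m(\nu')\geq m(\nu)$, and equality follows by symmetry. A face has the same normal as its non-closed boundary leaves. Thus the value of $m$ on the normal is locally constant, hence constant, on each region. It vanishes on a face that has a parabolic point at infinity.
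\end{proof}

\subsection{Rational support planes}

\begin{proposition}\label{rational}
Let $\nu$ be a normal whose contact set $X$ is a closed leaf or the closure of a flat region, and let $G$ be the stabilizer of $X$.
\begin{enumerate}
\item For each $c$, the $b\in\B$ with $0<\nu\cdot b\leq c$ form finitely many $G$-orbits.
\item For each $s<1$, we have $u-s\nu\in R^*$ for all $u\in R^*$ close enough to $\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $X$ be a closed leaf, with ends $\xi_\pm\in L$. Then $\nu$ is positive on the closed sector $p(R)$ minus its tip. So $|p(b)|$ is at most a constant times $\nu\cdot b$, and Observation \ref{finite} gives (1). Any $u\in R^*$ can be written $p(u)+c_+\xi_++c_-\xi_-$, and pairing with $\xi_\mp$ shows $c_\pm\geq0$. If $u$ is close to $\nu$, then $p(u)-s\nu$ is nonnegative on the sector. This gives (2).

Now let $X$ be a face bounded by closed leaves, of which there are finitely many modulo $G$. Let $f$ be the foot of a vector $b$ as in (1). Suppose $f\in X$. Disjointness of the horoballs gives $(f\cdot b)(f\cdot b')\geq1$, hence $f\cdot b'\geq1/c$, for all $b'\in\B$ at infinity in $X$. So $f$ lies in a fixed $G$-cocompact part of $X$. Suppose instead that a boundary leaf $l$ separates $f$ from $X$. Then the angle between $p(b)$ and the side $p(X)$ of the sector lies in $[\pi/2,\pi-\theta]$, so $|p(b)|\leq c/\sin\theta$. In both cases Observation \ref{finite} applies, proving (1).

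For (2), write $u=\sigma\nu+v$ with $v\in\nu^\perp$. Here $\sigma$ is close to $1$, and $v$ is small and nonnegative on $X$. If $v$ is nonnegative on the whole plane $\nu^\perp\cap\HH$, then it lies in the closed future cone, hence in $R^*$, and we are done. Otherwise $v$ is negative somewhere beyond a boundary leaf $l$. Write
$$v=tn+c_+\xi_++c_-\xi_-,$$
where $\xi_\pm$ are the ends of $l$ and $n\in\nu^\perp\cap l^\perp$ is the unit vector that is nonnegative on $X$. As before $c_\pm\geq0$, so $t>0$. For a fixed interior point $o$ of $X$ we have $v\cdot o\geq t\sinh d(o,\partial X)$. Hence $t$ is small, uniformly in $l$. Once $t\leq(\sigma-s)\sin\theta$, the vector $(\sigma-s)\nu+tn$ is nonnegative on $p(R)$, and so $u-s\nu\in R^*$.
\end{proof}

\section{Behavior of the minimizers}\label{minimizers}

In this section all hidden regions are assumed flat.

\subsection{Three types}

\begin{proposition}\label{classify}
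Let $w\notin L$ be a minimizer at some point of $\CH$. Then one of the following holds:
\begin{itemize}
\item[(a)] $L_w=\emptyset$;
\item[(b)] $w$ is a multiple of a normal whose contact set is a closed leaf;
\item[(c)] $w$ is a multiple of the normal of a hidden region.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose $\xi\in L_w$. Then $w$ is spacelike, so $w=k\nu$ with $k>0$ and $\langle\nu,\nu\rangle=1$. We claim that
\begin{equation}\label{claim}
\nu=\nu'+c\,\xi
\end{equation}
for some $c\in\mathbb R$ and some normal $\nu'$ as in (b) or (c), with $m(\nu')\geq m(\nu)$. This suffices. Indeed, $\nu'$ vanishes at a limit point other than $\xi$, so $c\geq0$. Moreover $k\nu'\in W$, so minimality forces $c=0$.

Let $r$ be a ray converging to $\xi$ in the plane $\nu^\perp\cap\HH$, and let $y(t)\in\partial\CH$ be the point of $\CH$ nearest to $r(t)$. Since $\CH$ also contains a ray to $\xi$, we have $d(r(t),y(t))\to0$. The computation in (\ref{foot}) gives $m(r(t))\geq m(\nu)>0$, so $y(t)$ stays in a compact set modulo $\Gamma$. Thus any sequence $t_n\to\infty$ has a subsequence along which, for suitable $g_n\in\Gamma$,
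\begin{equation}\label{limit}
(g_ny(t_n),\,g_n\nu)\longrightarrow(y_\infty,\nu_\infty),
\end{equation}
where $\nu_\infty$ is a normal at $y_\infty$ and $m(\nu_\infty)\geq m(\nu)$. Let $T$ be the set of times at which $y(t)$ is at distance at least $\delta$ from all closed leaves.

\smallskip
\noindent$\bullet$ \emph{Suppose $T$ is bounded.} Then $y(t)$ eventually stays near one closed leaf $l$, and $\xi$ is an end of $l$. Since $\xi^\perp=l^\perp\oplus\mathbb R\xi$, we have (\ref{claim}) with $\nu'\in l^\perp$. A translation $\gamma\in\Gamma$ along $l$ fixes $\nu'$ and contracts $\xi$. So $\nu'=\lim\gamma^n\nu$ is a normal along $l$, and $m(\nu')\geq m(\nu)$. Its contact set is $l$ or an adjacent face. In the second case the region of that face is hidden, by Lemma \ref{visible}.

\smallskip
\noindent$\bullet$ \emph{Suppose $T$ is unbounded.} For $t\in T$, let $\nu_t$ be the normal at $y(t)$. If the $t_n$ in (\ref{limit}) belong to $T$, then $y_\infty$ lies in a region. This region is hidden by Lemma \ref{visible}, hence flat. So for large $n$,
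\begin{equation}\label{close}
g_n\nu_{t_n}=\nu_\infty,\qquad\text{and therefore}\qquad g_n(\nu-\nu_{t_n})\to0 .
\end{equation}
It follows that, for large $t\in T$, the point $y(t)$ lies in a hidden region, $m(\nu_t)\geq m(\nu)$, and $\nu_t$ is locally constant on $T$.

Let $(t_1,t_2)$ be a component of the complement of $T$, spent near the closed leaf $l$. Both $\nu_{t_1}$ and $\nu_{t_2}$ lie in $l^\perp$. By (\ref{close}), both are arbitrarily close to the single vector $p(\nu)$ when $t_1$ is large. They are either equal or at an angle $\theta$, so they are equal. Thus $\nu_t$ is eventually a constant $\nu'$, and $\nu'\cdot\xi=0$. By (\ref{close}) the vector $\nu-\nu'$ has square zero. Being orthogonal to $\xi$, it is a multiple of $\xi$.
\end{proof}

\begin{corollary}\label{nested}
For $w$ as above, $P_{w'}\subset P_w$ for all $w'\in W$ close to $w$. The set $\B_w$ is finite in case (a), and finite modulo the stabilizer of the contact set in cases (b) and (c).
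\end{corollary}

\begin{proof}
In case (a), all $w'$ near $w$ are positive on $L$, and satisfy $w'\cdot b>1$ outside a fixed finite subset of $\B$. The statement follows.

In cases (b) and (c), Proposition \ref{rational}(1) gives the finiteness, together with an $\eta>0$ such that $w\cdot b\geq1+\eta$ on $\B\smallsetminus\B_w$. Choose $s$ with $(1+\eta)^{-1}<s<1$. For $w'$ near $w$ we have $w'-sw\in R^*$, by Proposition \ref{rational}(2). Hence $\B_{w'}\subset\B_w$ and $L_{w'}\subset L_w$.
\end{proof}

Together with (\ref{nonull}) and Lemma \ref{tests}(1), this proves the ``if'' part of Theorem \ref{main}(1), as well as Theorem \ref{main}(2).

\subsection{Rational pleatings}
We prove Theorem \ref{main}(3). All regions are now flat, so Proposition \ref{rational} applies to every normal. Each $3$-cell meets $\CH\cap\{m\geq1\}$, which is compact modulo $\Gamma$. It is therefore enough to rule out distinct $3$-cells $P_{w_n}$ containing points $x_n\to x\in\CH$.

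If a subsequence of $(w_n)$ converges, its limit $w$ is a minimizer at $x$. Then $P_{w_n}\subset P_w$ for large $n$, by Corollary \ref{nested}. Since $P_{w_n}$ has interior, $w_n=w$, a contradiction.

If $\|w_n\|\to\infty$, note that $w_n\cdot x_n$ is bounded by minimality. So a subsequence of $w_n/\|w_n\|$ converges to a multiple of a normal $\nu$ at $x$. By Proposition \ref{rational}(2), $w_n-k_n\nu\in R^*$ for some $k_n\to\infty$. By Proposition \ref{rational}(1), the positive values of $\nu$ on $\B$ are bounded away from $0$. Hence $\B_{w_n}\cup L_{w_n}\subset\nu^\perp$ for large $n$, and $P_{w_n}$ is not $3$-dimensional. \qed

\section{Hidden pleatings}\label{hidden}

Let $Z\subset\partial\CH$ be a hidden region which is not flat. We show that $\D$ is not locally finite; geometric finiteness is not needed. Let $\widehat Z$ be the closure of the set of pairs $(y,\nu)$ with $y\in Z$ and $\nu$ the normal at $y$. The stabilizer $G$ of $Z$ acts cocompactly on $\widehat Z$.

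\subsection{A cell resting on the region}
We look for a support plane of $Z$ that is closest to the horoballs. The difficulty is that a plane might approach a horoball far from its contact set. The angles at the closed leaves control this.

\begin{lemma}\label{shadow}
There is a constant $K$ with the following property. If $(y,\nu)\in\widehat Z$ and $x\in\nu^\perp\cap\HH$, then some $(y',\nu')\in\widehat Z$ satisfies
$$\nu'\cdot x\leq0\qquad\text{and}\qquad y'\cdot b\leq K\,x\cdot b\quad\text{for all }b\in\B.$$
\end{lemma}

\begin{proof}
Moving $y$ within its contact set, we may assume $y\in Z$. Let $\pi$ be the nearest point retraction to $\CH$. Each point $z$ of the plane $\nu^\perp\cap\HH$ can be written
\begin{equation}\label{retract}
z=(\cosh d)\,\pi(z)+(\sinh d)\,\nu_z,\qquad d=d(z,\CH),
\end{equation}
with $\nu_z$ a normal at $\pi(z)$. Thus $\nu_z\cdot z\leq0$, and $z\cdot v\geq(\cosh d)\,\pi(z)\cdot v$ for all $v\in R$. If $\pi$ maps the segment $[y,x]$ into $Z$, take $(y',\nu')=(\pi(x),\nu_x)$.

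Otherwise, let $z$ be the first point of $[y,x]$ such that $\pi(z)$ lies on a closed leaf $l$. The points just before $z$ retract to a face of $Z$ adjacent to $l$. Let $\nu'$ be the normal of that face. By continuity, (\ref{retract}) holds with $\nu_z=\nu'$. Since $x=\alpha z-\beta y$ with $\alpha,\beta\geq0$, we get $\nu'\cdot x\leq0$.

Let $\nu_l$ be the normal along $l$ that bisects the normals of the two faces, and put $\kappa=\min\{\sin\frac\theta2,\cos\frac\theta2\}$. The convex cone
$$\{q\in l^\perp\mid\langle\nu_l,q\rangle\geq\kappa|q|\}$$
contains $p(z)$, which is a nonnegative multiple of $\nu'$, and it contains $-p(y)$. So it contains $p(x)$, and
$$\sinh d(x,\CH)\geq\langle\nu_l,x\rangle\geq\kappa\sinh d(x,l).$$
Let $y'$ be the point of $l$ nearest to $x$, so that $(y',\nu')\in\widehat Z$. By (\ref{retract}),
$$\cosh d(\pi(x),y')\leq\frac{\cosh d(x,l)}{\cosh d(x,\CH)}\leq\frac1\kappa .$$
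Hence $y'\cdot b\leq\frac2\kappa\,\pi(x)\cdot b\leq\frac2\kappa\,x\cdot b$. Only finitely many values of $\kappa$ occur.
\end{proof}

\begin{proposition}\label{attain}
The infimum $a$ of $\nu\cdot b$, over all $(y,\nu)\in\widehat Z$ and $b\in\B$, is positive and attained. Whenever $\nu\cdot b=a$, there is a pair $(y_b,\nu)\in\widehat Z$ with $y_b\cdot b\leq Ka$.
\end{proposition}

\begin{proof}
By (\ref{foot}) there are points $x_n$ on support planes of $Z$, and $b_n\in\B$, with $x_n\cdot b_n\to a$. Lemma \ref{shadow} and (\ref{foot}) provide $(y_n,\nu_n)\in\widehat Z$ with $\nu_n\cdot b_n\leq x_n\cdot b_n$ and $y_n\cdot b_n\leq Kx_n\cdot b_n$. After translating by $G$ and extracting, $(y_n,\nu_n)$ converges to some $(y,\nu)$ and $b_n$ is a constant $b$. Then $\nu\cdot b=a$ and $Ka\geq y\cdot b>0$.

For the last statement, apply Lemma \ref{shadow} to the foot $f=\nu+b/a$. We get $a\leq\nu'\cdot b\leq f\cdot b=a$. So $f$ is also the foot of $b$ for $\nu'$, which means $\nu'=\nu$.
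\end{proof}

\subsection{A missing neighbor}
Fix $\nu$ realizing $a$. Then $w=\nu/a$ belongs to $W$, and $\B_w\neq\emptyset$. Since $Z$ is not flat, the contact set $X$ of $\nu$ contains a non-closed leaf $l$. Any element of $R^*$ vanishing at a point of $l$ is a multiple of $\nu$. Together with Lemma \ref{cells}(3), this gives:
\begin{equation}\label{unique}
\text{if $y\in l$ and $b\in\B_w$, then $y+b\in\V$, and its only minimizer is $w$.}
\end{equation}
In particular, the cell $P_w\cap\V$ determines $\nu$. Assume now that $\D$ is locally finite.

\begin{lemma}\label{fewvertices}
The set $\B_w$ is finite modulo the stabilizer $G_\nu$ of $\nu$.
\end{lemma}

\begin{proof}
Move each $y_b$ by at most $\delta$ within $X$, so that it is at distance at least $\delta$ from the closed leaves. Consider all pairs $(y,b)\in Z\times\B$ such that $y$ is at distance at least $\delta$ from the closed leaves and $y\cdot b\leq e^\delta Ka$. They form a compact set modulo $G$. For each of them $y+b\in\V$, because the unique normal at $y$ is positive on $b$.

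So there are $g_b\in G$, for $b\in\B_w$, such that the pairs $g_b(y_b,b)$ stay in a compact set and the cells $g_bP_w$ meet a fixed compact subset of $\V$. These cells are finite in number. Hence $(g_b\nu,g_bb)$ takes finitely many values.
\end{proof}

If $X=l$, then $G_\nu$ is trivial and $\B_w$ is finite. If $X$ is a face, the directions of $\B_w$ accumulate only on the limit set of $G_\nu$. This set lies at infinity in $X$, and it does not contain the ends of $l$, since these are tips of spikes of the finite-area surface $X/G_\nu$.

Project to $l^\perp$. The vectors $p(b)$, for $b\in\B_w$, lie in the open half-plane where $\nu$ is positive. Measure their angles from the boundary ray containing $p(X)$ (either ray if $X=l$). These angles lie in $(0,\pi)$ and can accumulate only at $0$, so some $b$ has the largest one. The plane through $l$ and $b$ then leaves $P_w$ on one side. Therefore, for $y\in l$, the point $y+b$ is not interior to $P_w$. This contradicts (\ref{unique}) and Lemma \ref{tests}(2). Theorem \ref{main} is proved. \qed

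\subsection{Quasifuchsian examples}
We prove Corollary \ref{surfaces}. A hidden region which is not flat is the interior of a compact subsurface other than a pair of pants. The once-punctured torus has no hidden region at all. In a punctured sphere, such a subsurface has at least four boundary curves, each enclosing at least two punctures, so $n\geq8$.

In all other cases, $S$ contains a compact one-holed torus or four-holed sphere $Y$ with geodesic boundary. Let $\mu$ be the sum of $\partial Y$ and of a measured lamination in $Y$ without closed leaves. Bend the Fuchsian group of $S$ along $t\mu$. By \cite{EMM}, a convex pleated plane whose bending on unit arcs is below a universal constant is a bi-Lipschitz embedding, and its image bounds the convex hull of a quasicircle. So for small $t>0$ the bent group is quasifuchsian, with pleating $t\mu$ on one side. The interior of $Y$ is hidden and not flat. \qed

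\section{Application: ideal triangulations}\label{triangulations}

We use the following theorem of Ge (\cite{Ge}, Section 5). \emph{Given finitely many convex $3$-dimensional polyhedra whose $2$-faces are paired by projective maps, one can subdivide them into tetrahedra, without new vertices, so that the subdivisions agree on paired faces.}

\begin{lemma}\label{subdivide}
Any $\Gamma$-invariant family of finite-sided ideal $3$-dimensional polyhedra of $\HH$, meeting face to face, has a $\Gamma$-invariant face-to-face subdivision into non-flat ideal tetrahedra.
\end{lemma}

\begin{proof}
Since $\Gamma$ is torsion-free, it acts freely on the polyhedra and on their $2$-faces. In the Klein model, the quotient is a countable system of convex polyhedra with some projective face pairings. Each finite subsystem has a compatible subdivision: apply Ge's theorem to its double along the unpaired faces. Each polyhedron has only finitely many subdivisions, so a diagonal argument concludes.
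\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
By Theorem \ref{main}, $\D$ is locally finite, and its $3$-cells have type (a) or (b). It suffices to cut those of type (b) into finite-sided polyhedra.

Orient the closed leaves of $\lambda$. Let $P_w$ be a $3$-cell of type (b), along the leaf $l$. In the upper half-space model, let $l$ run from $0$ to $\infty$, with stabilizer generated by $\gamma:z\mapsto\rho z$, where $\rho>1$. Choose $\xi_0,\xi_\infty\in L$ over its ends, so that $(\xi_0\cdot b)/(\xi_\infty\cdot b)=|z|^2$ whenever $b$ lies over $z\in\mathbb C$.

Consider a face of $P_w$ having a vertex $b\in\B_w$. It is cut out by a vector $u=p(u)+c_0\xi_0+c_\infty\xi_\infty$ which is nonnegative on $P_w$, so $c_0,c_\infty\geq0$. The sequence
$$u\cdot\gamma^nb=p(u)\cdot b+\rho^nc_0\,(\xi_0\cdot b)+\rho^{-n}c_\infty\,(\xi_\infty\cdot b)$$
is smallest at $n=0$. Comparing with $n=\pm1$ gives
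$$\rho^{-1}c_\infty\leq c_0|z|^2\leq\rho\,c_\infty .$$
If $c_0=c_\infty=0$, the face contains $l$. Otherwise it avoids both ends of $l$, and the moduli of its vertices differ by a factor at most $\rho$. Recall that $\B_w$ is finite modulo $\gamma$. Hence, apart from the two vertical faces through $l$, the $2$-faces of $P_w$ are finite polygons, and there are finitely many of them modulo $\gamma$.

The pyramids with apex $\infty$ over these polygons form a locally finite decomposition of $P_w\smallsetminus l$. The finite faces are left intact. Each vertical face through $l$ is cut into the triangles spanned by $\infty$ and two consecutive vertices. If such a face meets $\V$, the cell on its other side also has type (b) along $l$, and cuts it in the same way. Lemma \ref{subdivide} now applies.
\end{proof}

\section{Generalizations}\label{general}

\subsection{Infinite ends}
Call a geodesic ray $r$ in the convex core \emph{escaping} if $r(t)$ is at distance exactly $t$ from the cusp neighborhoods for all $t\geq0$.

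\begin{theorem}\label{ends}
Let $\Gamma$ be finitely generated, but not necessarily geometrically finite.
\begin{enumerate}
\item If there is no escaping ray, then Theorem \ref{main}(1)--(2) and Theorem \ref{core} hold.
\item Suppose an end of $M$ has a closed neighborhood $E\subset V$, with compact frontier, which is disjoint from the cusp neighborhoods. Then $\D$ is not locally finite.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) In proving these statements, we used geometric finiteness only to know that no $\xi\in L$ is a minimizer at a point of $\V$. For such a $\xi$, pick $b\in\B_\xi$. On the line from $b$ to $\xi$, a point $x=\alpha b+\beta\xi$ satisfies $x\cdot b'\geq\beta=x\cdot b$ for all $b'\in\B$. So this line contains the lift of an escaping ray.

(2) Take shortest segments from the cusp neighborhoods to points going to infinity in $E$. They meet the frontier of $E$ only at bounded times, so they subconverge to an escaping ray which ends in $E$. For a lift $r$ of this ray, $\xi=\lim e^{-t}r(t)$ lies in $W\cap L$, and $\B_\xi\neq\emptyset$.

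Since $r$ is not asymptotic to $\partial\CH$, no spacelike element of $R^*$ vanishes on $\xi$. Hence, for $b\in\B_\xi$, the line from $b$ to $\xi$ lies in $\V$, and $\xi$ is the only minimizer at its points. This line is asymptotic to $r$, so it crosses the preimage of the frontier of $E$ at some point $y_b$. The numbers $y_b\cdot b=m(y_b)$ are bounded.

Suppose $\D$ is locally finite. As in Lemma \ref{fewvertices}, $\B_\xi$ is then finite modulo the stabilizer of the vector $\xi$. That stabilizer is trivial, because $m(\xi)>0$ means that $\xi$ is not parabolic. So $P_\xi$ has finitely many vertices, and one of the lines from $\B_\xi$ to $\xi$ lies in its boundary. This contradicts Lemma \ref{tests}(2).
\end{proof}

Part (1) applies to a punctured-surface group without accidental parabolics as soon as each infinite end is exited by a sequence of pleated surfaces, homotopic to the inclusion, whose systoles are bounded below. Indeed, these surfaces stay within bounded distance of the cusp neighborhoods, and an escaping ray would have to cross them at arbitrarily late times. By \cite{Bo}, such a sequence exists whenever the lengths of the closed geodesics of $M$ are bounded below.

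\subsection{Beyond the convex core}
We prove Theorem \ref{whole}. By \cite{Ge} we may assume that the domain of discontinuity $\Omega$ is nonempty.

Choose small closed discs $K_i\subset\Omega$ whose images cover $\Omega/\Gamma$, and radii $r_i>0$, as follows. The closed spherical $2r_i$-neighborhood $N_i$ of $K_i$ lies in $\Omega$ and is disjoint from its nontrivial translates, and the images of the $N_i$ are locally finite in $\Omega/\Gamma$. In each $N_i$, pick a finite set that meets every open disc of radius $r_i$ intersecting $K_i$. Let $A$ be the union of the orbits of these finite sets. It is closed and discrete in $\Omega$, and accumulates on all of $\Lambda$. Call an open round disc \emph{empty} if it misses $A$. An empty disc that meets $gK_i$ lies in $gN_i$. In particular, no empty disc touches $\Lambda$.

Enlarge $\B$ (which is empty if $M$ has no cusp) by an invariant set of isotropic vectors over $A$. Each new orbit is discrete and closed, and we scale the $j$-th one to have norm at least $j$. Then $\B$ is still closed and discrete, with directions accumulating only on $\Lambda$. Lemma \ref{cells} holds, with the same proof, when $\Lambda$ is replaced by $\Lambda\cup A$ in the definitions of $L$, $R$ and $\CH$. Write $\CH_A$ for the new hull.

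Every $w\in W$ is now positive over $\Lambda$. If $w$ is spacelike, this is because the disc where it is negative is empty. If $w$ is isotropic, it is because every limit point is parabolic or conical, so that $m$ vanishes over $\Lambda$.

Suppose distinct cells $P_{w_n}$ contain points $x_n\to x\in\CH_A$, and extract a limit $u$ of $u_n=w_n/\max\{1,\|w_n\|\}$. Then $u$ is either a multiple of an element of $W$, or a multiple of a normal to $\CH_A$ at $x$, which defines an empty disc. In both cases $u$ is positive over $\Lambda$. The vertices of $P_{w_n}$ satisfy $u_n\cdot b\leq1$, so they lie in a fixed finite set, a contradiction. Thus $\CH_A$ has an invariant decomposition into finite-sided ideal polyhedra which is locally finite in $\HH$.

It remains to fill the outside. Given $q\in\Omega\smallsetminus A$, attach a pyramid with apex $q$ to each boundary polygon whose empty disc contains $q$. There are finitely many of these polygons, and the result is the convex hull of $\CH_A$ and $q$. All the discs involved lie in one set $gN_i$. So the translates of this operation take place in disjoint closed sets, which are locally finite in $\HH$. Performing them all gives a locally convex, hence convex, set. It is $\CH_{A\cup\Gamma q}$, with a decomposition extending that of $\CH_A$.

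Repeat this along a dense sequence of points $q\in\Omega$. Each compact subset of $\HH$ lies in the interior of the hull after finitely many steps. We obtain a locally finite invariant decomposition of $\HH$ into finite-sided ideal polyhedra, and Lemma \ref{subdivide} completes the proof. \qed

\end{document}
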